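\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Leb}{Leb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Optimal speed of convergence to normal and stable laws for intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
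For Markov maps with a uniformly expanding induced map and polynomial
return times, we estimate the speed of convergence of Birkhoff sums to
normal and stable laws, and we compute the first correction to the stable
law. For a map with a neutral fixed point $x+x^{1+\alpha}$,
$1/2<\alpha<1$, and a centered Lipschitz observable $f$, the speed is
$n^{-\min(2\alpha-1,1-\alpha)}$ if $f(0)\neq0$, and
$n^{-\min(1/2,1/\alpha-1)}$ if $f(0)=0$. The first exponent is optimal for
every $\alpha$, and the second is optimal for $\alpha\geq2/3$. The proof
truncates the return time, so that the renewal equation can be solved by
computing one residue.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

Let $T$ preserve a probability measure $m$, and write
$S_nf=\sum_{i<n}f\circ T^i$. Suppose that $T$ is an interval map which
behaves like $x+x^{1+\alpha}$ at $0$, with $1/2<\alpha<1$, and expands
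elsewhere. For a regular enough $f$ with zero average, Gou\"ezel \cite{G04}
proved that $S_nf/\sqrt n$ tends to a normal law when $f(0)=0$, and that
$S_nf/n^\alpha$ tends to a stable law when $f(0)\neq0$. He deduced this from
two limit theorems for abstract Markov maps. The subject of this paper is
the error in these theorems.

They have been extended in several directions: to other interval maps
\cite{Zw}, to functional limit theorems \cite{MZ,MV}, and recently to local
limit theorems \cite{MPT}. These results identify a limit. Two papers are
closer to ours, since they give a speed. In \cite{G05}, a Berry--Esseen
theorem is proved when the tails of the return time are $O(n^{-q})$ with
$q>2$, which means $\alpha<1/2$. In the stable case, Gou\"ezel and Melbourne
\cite[Appendix A]{GM} prove a bound of Berry--Esseen type as a step towards a
moment estimate, without seeking the best exponent. To our knowledge,
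neither the optimal speed nor a second order term was known for any
$\alpha\geq1/2$.

Our main results give explicit speeds for all $q>1$
(Theorems \ref{thm:clt} and \ref{thm:stable}) and an Edgeworth expansion
around the stable law (Theorem \ref{thm:edge}). For interval maps and a
$\gamma$-H\"older observable with $f(0)\ne0$, three effects compete.
Gaussian fluctuations contribute $n^{1-2\alpha}$, and the roughness of $f$
contributes $n^{-\gamma}$. Both occur for independent variables as well (see
\cite{CW} for that theory). The third effect comes from the renewal
structure and has size $n^{\alpha-1}$. It is the largest one for Lipschitz
$f$ and $\alpha>2/3$. Its shape depends on $f$ only through $f(0)$, but it
does depend on the initial distribution.

\subsection{The results for Markov maps}

\subsubsection{Definitions}

We use the framework of \cite[Section 1.2]{G04}. Thus $(X,T,m)$ is a
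topologically mixing probability preserving Markov map, $Y$ is a union of
partition elements, $\phi$ is the first return time to $Y$, and
$T_Y=T^\phi$. Let $\mathcal J$ be the induced Markov partition of $Y$, on
whose elements $\phi$ is constant, and let $s(x,y)$ be the corresponding
separation time. We assume that $\inf_{J\in\mathcal J}m(T_YJ)>0$, and that
the logarithm of the jacobian of $T_Y$ is uniformly Lipschitz on the sets
$J$ for the distance $\theta^{s(x,y)}$, where $\theta<1$. The restriction
of $m$ to $Y$ is not normalized, so that $\int_Y\phi\dd m=1$. We add the
assumption
\begin{equation}\label{eq:tail}
m(\phi>x)=O(x^{-q})\quad\text{for some }q>1 .
\end{equation}

For $f:X\to\mathbb R$, let $F_j=S_jf|_Y$, and let $F=F_\phi$ be the induced
function. Define a function $\Psi=\Psi_f$ on $Y$, constant on each $J$, by
\[
\Psi=1+\max_{j\leq\phi(J)}\Big(\sup_J|F_j|+
\sup_{x\neq y\in J}\frac{|F_j(x)-F_j(y)|}{\theta^{s(x,y)}}\Big)
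\quad\text{on }J.
\]
We say that $f$ is \emph{of order} $r>0$ if $m(\Psi>x)=O(x^{-r})$. For
instance, a bounded locally $\theta$-H\"older function has $\Psi\leq C\phi$,
hence is of order $q$. When $r>1$, we say that $f$ is \emph{centered} if
$\int_YF\dd m=0$; for integrable $f$ this means $\int f\dd m=0$. In this
case, with $R$ the transfer operator of $T_Y$, we put
\[
\cC(f)=\int_YF\cdot(I-R)^{-1}RF\dd m ,
\]
the inverse being taken on H\"older functions with zero integral.

The Kolmogorov distance $d_K$ is the uniform distance between distribution
functions. Complex powers are principal values. Unless we say otherwise,
$S_nf$ is regarded as a random variable on $(X,m)$.

\subsubsection{Main results}

\begin{thm}[Speed in the central limit theorem]\label{thm:clt}
Let $f$ be centered and of order $r>2$. Assume that
$\sigma^2=\int_YF^2\dd m+2\cC(f)$ is positive. Then
\[
d_K\big(S_nf/\sqrt n,\cN(0,\sigma^2)\big)=O\big(n^{1-q}+n^{1-r/2}+n^{-1/2}\big),
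\]
where the last term is multiplied by $\log n$ if $r=3$.
\end{thm}

The number $\sigma^2$ is the variance in \cite[Theorem 1.1]{G04}. For $q>2$
the theorem overlaps with \cite{G05}; the new range is $1<q\leq2$.

Now let $p\in(0,1)\cup(1,2]$. If $p<2$, assume that
\[
m(F>x)=(c_1+o(1))x^{-p}L(x),\qquad m(F<-x)=(c_2+o(1))x^{-p}L(x),
\]
with $L$ slowly varying and $c_1+c_2>0$, and put
\[
\psi(t)=\Gamma(1-p)\big(c_1(-it)^p+c_2(it)^p\big).
\]
If $p=2$, assume that $L(x)=\int_{|F|\leq x}F^2\dd m$ is slowly varying and
unbounded, and put $\psi(t)=t^2/2$. Let $B_n^p\sim nL(B_n)$, and let $\cS$
have characteristic function $e^{-\psi}$. These are the normalization and
the limit in \cite[Theorem 1.2]{G04}.

A slowly varying function can make the convergence very slow even for
independent variables. We therefore first compare $S_nf$ with a variable
$W_n$ such that
\[
E(e^{itW_n})=e^{n\chi(t)},\qquad \chi(t)=\int_Y(e^{itF}-1)\dd m .
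\]
It is the sum of a Poisson number of independent copies of $F$.

\begin{thm}[Speed of convergence to stable laws]\label{thm:stable}
In this situation, assume that $f$ is of order $r$ for every $r<p$, and
centered if $p>1$.
\begin{enumerate}
\item For every $\epsilon>0$,
$d_K(S_nf,W_n)=O(nB_n^{-2}+n^{-1+1/q+\epsilon})$.
\item If $p<2$, $L=1$ and $f$ is of order $p$, this holds with $\epsilon=0$.
\item If moreover $p>1$, and the two tails of $F$ are
$c_ix^{-p}+O(x^{-p-\zeta})$ with $\zeta>0$, then
\[
d_K(S_nf/n^{1/p},\cS)=O\big(n^{1-2/p}+n^{-1+1/q}+n^{-\zeta/p}\big),
\]
where the last term is multiplied by $\log n$ if $\zeta=2-p$.
\end{enumerate}
\end{thm}

When the large values of $F$ are produced by long excursions, the error can
be computed.

\begin{thm}[Edgeworth expansion]\label{thm:edge}
Let $1<p<2$, $\delta=\min(2/p-1,1-1/p)$ and $p\delta<\zeta<1$. Assume that
$f$ is centered and that, for some $c_0>0$ and $a\neq0$,
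\[
m(\phi>x)=c_0x^{-p}+O(x^{-p-\zeta}),\qquad \Psi_{f-a}\leq C\phi^{1-\zeta}.
\]
Let $G$ and $g$ be the distribution function and the density of the stable
law with $\psi(t)=c_0\Gamma(1-p)(-iat)^p$. Put
\[
V(f)=2\int_0^\infty x\big(m(|F|>x)-c_0|a|^px^{-p}\big)\dd x+2\cC(f)
\]
if $p\geq3/2$, and $V(f)=0$ if $p<3/2$. Let either $\nu=m$ and $\iota=1$,
or $\nu=v_0\,m|_Y$ and $\iota=0$, where $v_0$ is a bounded locally
$\theta$-H\"older probability density on $Y$. Then, uniformly in
$x\in\mathbb R$,
\begin{multline}\label{eq:edge}
\nu\big(S_nf\leq xn^{1/p}\big)=G(x)+\frac{V(f)}{2\,n^{2/p-1}}\,g'(x)\\
+\frac1{pa\,n^{1-1/p}}\Big(x^2g(x)+\iota\int_{-\infty}^xyg(y)\dd y\Big)
+o(n^{-\delta}).
\end{multline}
\end{thm}

In comparison with \cite{G04}, we require \eqref{eq:tail} and a control of
the partial sums $F_j$. As in that paper, the index $p=1$ is not treated.

\subsection{Application to one-dimensional maps}

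For $0<\alpha<1$, let $T$ be the map of \cite{LSV}, equal to
$x(1+2^\alpha x^\alpha)$ on $[0,1/2]$ and to $2x-1$ on $(1/2,1]$. Let $m$ be
its absolutely continuous invariant probability measure. Its density $h$ is
positive and Lipschitz on $[1/2,1]$.

\begin{thm}\label{thm:lsv}
Let $f$ be $\gamma$-H\"older on $[0,1]$ with $\int f\dd m=0$. Put $a=f(0)$,
$p=1/\alpha$ and $c_0=h(1/2)\alpha^{-1/\alpha}/4$.
\begin{enumerate}
\item Let $\alpha>1/2$ and $a\ne0$. Write $\delta=\min(2\alpha-1,1-\alpha)$
and $d_n=d_K(S_nf/n^\alpha,\cS)$, with $\psi$ as in Theorem \ref{thm:edge}.
\begin{enumerate}
\item If $\gamma>\delta$, then \eqref{eq:edge} holds for $\nu=m$, $\iota=1$,
and for $\nu=\Leb$, $\iota=0$. In particular $n^\delta d_n$ converges. The
limit is positive for every $f$ if $\alpha\geq2/3$. If $\alpha<2/3$, it is
$|V(f)|\,\|g'\|_\infty/2$, and every $f$ has arbitrarily small Lipschitz
perturbations for which it is positive.
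\item If $\gamma\leq\delta$, then $d_n=O(n^{-\gamma})$, with an extra factor
$\log n$ if $\gamma=2\alpha-1$. For $\gamma<\delta$, some $f$ satisfies
$d_n\asymp n^{-\gamma}$.
\end{enumerate}
\item Let $\alpha=1/2$ and $a\neq0$. Then
\[
d_K\Big(\frac{S_nf}{\sqrt{h(1/2)a^2\,n\log n}},\cN(0,1)\Big)
\sim\frac1{\sqrt{8\pi e}}\,\frac{\log\log n}{\log n}.
\]
If $n\log n$ is replaced by $n\log(n\log n)$, the distance is $O(1/\log n)$.
\item Let $a=0$, $\gamma>\alpha-1/3$ and $\sigma^2>0$. Then
\[
d_K\big(S_nf/\sqrt n,\cN(0,\sigma^2)\big)=O(n^{-1/2}+n^{1-1/\alpha}).
\]
If $f$ is Lipschitz and $\alpha\geq2/3$, this distance is
$\asymp n^{1-1/\alpha}$.
\end{enumerate}
\end{thm}

The logarithmic errors in the second item are of the kind found for the
Lorentz gas in \cite{PT}. The proof below uses the facts on characteristic
functions collected in Section \ref{sec:classical}.

\begin{proof}
Decreasing $\gamma$ if needed, we assume $\gamma<\alpha$ and put
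$\zeta=\gamma/\alpha$. We induce on $Y=(1/2,1]$. The assumptions on $T_Y$
are checked in the proof of \cite[Theorem 1.3]{G04}. Let $x_0=1$, and let
$x_{n+1}$ be the preimage of $x_n$ in $[0,1/2]$. The numbers
$y_n=(2x_n)^{-\alpha}$ satisfy $y_{n+1}=y_n+\alpha+O(1/y_{n+1})$, so
$y_n=\alpha n+O(\log n)$. Since $\{\phi>n\}=(1/2,(1+x_n)/2]$, we get
\begin{equation}\label{eq:lsvtail}
m(\phi>x)=c_0x^{-p}+O(x^{-p-1}\log x).
\end{equation}
If $\phi(y)=\phi(y')=k$ and $1\leq j<k$, then
$T^jy\in(x_{k-j+1},x_{k-j}]$. Bounded distortion gives, for $0\le j<k$,
$|T^jy-T^jy'|\leq C(k-j)^{-1-p}2^{-s(y,y')}$. Summing over $j$, and taking
$\theta\geq2^{-\gamma}$, we obtain
\[
\Psi_{f-a}\leq C\sum_{i\leq\phi}i^{-\zeta}\leq C\phi^{1-\zeta}.
\]
If $a\neq0$, it follows that $f$ is of order $p$, that $aF$ is bounded
below, and that $m(|F|>x)=c_0|a|^px^{-p}+O(x^{-p-\zeta})$.

\emph{Item 1(a).} Theorem \ref{thm:edge} gives the expansion for $m$, and
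for the measure $2\Leb|_Y=(2/h)\,m|_Y$. The image of the latter under $T$ is
$\Leb$. Moreover $S_nf\circ T-S_nf$ is uniformly bounded, which changes the
expansion by $O(n^{-\alpha})=o(n^{-\delta})$. This proves the claim for
$\Leb$.

For $\alpha\geq2/3$, the coefficient of $n^{-\delta}$ in \eqref{eq:edge} is
a nonzero function. Indeed, by \eqref{eq:fourier}, its Fourier--Stieltjes
transform has exact order $|\tau|^{p-1}$ at $0$.

For $\alpha<2/3$, take a centered Lipschitz $\tilde f$ with $\tilde f(0)=0$
and $\tilde f(1)\neq0$. Its induced function $\tilde F$ is bounded. It is
not the coboundary of a H\"older function, since $1$ is a fixed point, so
its variance $\tilde\sigma^2$ is positive \cite[Theorem 3.7]{G04}. Replacing
$f$ by $f+u\tilde f$ adds to $\chi(t)$ the quantity
\[
\int_Y\Big[(e^{itF}-1)(e^{itu\tilde F}-1)+e^{itu\tilde F}-1\Big]\dd m
=-t^2\int_Y\Big(uF\tilde F+\frac{u^2\tilde F^2}2\Big)\dd m+o(t^2).
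\]
By \eqref{eq:second}, $V(f+u\tilde f)$ is thus a polynomial of degree two in
$u$, with leading coefficient $\tilde\sigma^2$. It has at most two zeros.

\emph{Item 1(b).} The upper bound is Theorem \ref{thm:stable}(3). For
$\gamma<\delta$, take $f(x)=\int y^\gamma\dd m(y)-x^\gamma$. Then $a>0$ and
$F=a\phi-(b_1+o(1))\phi^{1-\zeta}$ as $\phi\to\infty$, with $b_1>0$. By
\eqref{eq:lsvtail},
\[
m(F>x)=c_0a^px^{-p}-(b_2+o(1))x^{-p-\zeta},\qquad b_2>0 .
\]
Since $p+\zeta<2$, \eqref{eq:parts} and \eqref{eq:gamma} show that, locally
uniformly in $\tau$,
\[
n^\gamma\big(e^{n\chi(\tau/n^\alpha)}-e^{-\psi(\tau)}\big)\to
b_2\Gamma(1-p-\zeta)(-i\tau)^{p+\zeta}e^{-\psi(\tau)} .
\]
Hence $n^\gamma(Eu(W_n/n^\alpha)-Eu(\cS))$ has a nonzero limit for some
Schwartz function $u$ with compactly supported Fourier transform. Its
modulus is at most $n^\gamma\|u'\|_{L^1}d_K(W_n/n^\alpha,\cS)$. As
$d_K(S_nf,W_n)=O(n^{-\delta})$, the lower bound follows.

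\emph{Item 2.} Put $c'=c_0a^2=h(1/2)a^2$. Then $L(x)\sim2c'\log x$, and
Theorem \ref{thm:stable}(1) gives $d_K(S_nf,W_n)=O(1/\log n)$. Splitting
\eqref{eq:parts} at $x=1/|t|$ gives $\chi(t)=-c't^2\log(1/|t|)+O(t^2)$. With
$B_n^2=c'n\log(n\log n)$, we deduce that for $0<\tau\leq t_0B_n$ and small
$t_0$,
\[
n\chi(\tau/B_n)=-\frac{\tau^2}2+O\Big(\frac{\tau^2(1+|\log\tau|)}{\log n}\Big),
\qquad \re n\chi(\tau/B_n)\leq C-c\tau .
\]
The smoothing inequality \eqref{eq:smooth} then gives
$d_K(W_n/B_n,\cN(0,1))=O(1/\log n)$. The other normalization multiplies the
variance by $1+\epsilon$, with $\epsilon=\log\log n/\log n$, and
$d_K(\cN(0,1+\epsilon),\cN(0,1))\sim\epsilon/\sqrt{8\pi e}$.

\emph{Item 3.} Here $f$ is of order $p/(1-\zeta)=1/(\alpha-\gamma)>3$, so
Theorem \ref{thm:clt} applies with $q=p$. If $f$ is Lipschitz, then
$|S_nf|\leq Cnx_n\leq Cn^{1-p}$ on $[0,x_{2n}]$. This interval has measure
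$\sum_{j\geq2n}m(\phi>j)\asymp n^{1-p}$. On the other hand,
$\cN(0,n\sigma^2)$ gives mass $O(n^{1/2-p})$ to $[-Cn^{1-p},Cn^{1-p}]$. This
proves the lower bound.
\end{proof}

\subsection{Strategy of the proof}

As in \cite{G04,G05}, we perturb the renewal equation of Sarig \cite{S}. In
those papers it is analyzed on the unit circle, by means of Wiener's Lemma.
Here we first cut the return time at a height $k$ proportional to $n$. This
changes the law of $S_nf$ by only $O(n^{1-q})$, and the generating function
of the characteristic functions becomes meromorphic on a disk of radius
$e^{c\log k/k}$. This truncation is borrowed from the work of Melbourne
\cite{M} and Melbourne--Terhesiu \cite{MT} on decay of correlations. We show
that, for small frequencies, there is at most one relevant pole, and we
expand its position and its residue. The term of size $n^{\alpha-1}$ comes
from both.

Section \ref{sec:abstract} locates the pole in an abstract setting. Section
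\ref{sec:uniform} contains the estimates for the induced map. The main
theorems are proved in Section \ref{sec:proofs}.

\section{An abstract perturbative theorem}\label{sec:abstract}

Let $\cL$ be a complex Banach space, $1\in\cL$ a vector, and $\av\cdot$ a
continuous linear form with $\av1\neq0$. Let $R(z)$ be operators on $\cL$,
norm continuous for $|z|\leq1$, such that $I-R(z)$ is invertible for
$z\neq1$. Assume that $1$ is a simple isolated eigenvalue of $R=R(1)$, with
spectral projection $Pv=\av v\,1/\av1$. Put $N=R-P$. Then $I-N$ is
invertible, $N1=0$ and $\av{Nv}=0$.

\subsection{Reduction to a scalar function}

To an operator $Q$ close to $R$, we associate
\[
\Delta=Q-R,\qquad U=(I-N-\Delta)^{-1},\qquad \xi=U1,\qquad D=\av{\Delta\xi}.
\]

\begin{lem}\label{lem:schur}
For $\|\Delta\|$ small, $U$ is bounded, $D$ is a Lipschitz function of $Q$,
and
\begin{gather*}
\xi=1+O(\|\Delta\|),\qquad \av{Uv}=\av v+O(\|\Delta\|\|v\|),\\
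D=\av{\Delta1}+\av{\Delta(I-N)^{-1}\Delta1}+O(\|\Delta\|^3).
\end{gather*}
If $Q$ depends holomorphically on a parameter, then
$D'=\av{Q'1}+O(\|Q'\|\|\Delta\|)$. If $D\neq0$, then $I-Q$ is invertible and
\begin{equation}\label{eq:inverse}
(I-Q)^{-1}v=Uv-\frac{\av{Uv}}D\,\xi .
\end{equation}
\end{lem}

\begin{proof}
Applying $\av\cdot$ to $v=(I-N-\Delta)Uv$ gives
$\av{Uv}=\av v+\av{\Delta Uv}$. In particular $\av\xi=\av1+D$. The estimates
follow from this, from the Neumann series for $U$, and from
$D'=\av{Q'\xi}+\av{\Delta UQ'\xi}$.

Since $I-Q=U^{-1}-P$, the equation $(I-Q)w=v$ is equivalent to
$w=Uv+\av w\,\xi/\av1$. Applying $\av\cdot$, we find
$D\av w/\av1=-\av{Uv}$. If $D\ne0$, there is thus a unique solution, given
by \eqref{eq:inverse}.
\end{proof}

\subsection{The result}

Let $Q(u)$, $v(u)$, $\ell(u)$ be polynomials in $z=e^u$, whose coefficients
are respectively operators, vectors and continuous linear forms. Primes
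denote derivatives in $u$. We study the coefficient $\Xi_n$ of $z^n$ in the
Taylor series at $z=0$ of
\[
\Xi=\ell\,(I-Q)^{-1}v .
\]

\begin{thm}\label{thm:pole}
Given $K,\epsilon_0>0$ and $c_*\in(0,1]$, there are $\epsilon,C>0$ with the
following property. Let $0<b\leq\epsilon$, and assume that
\begin{enumerate}
\item[(a)] $\|Q'(u)\|,\|v(u)\|,\|\ell(u)\|\leq K$ for $\re u\leq b$;
\item[(b)] $\|Q(u)-R(e^u)\|\leq\epsilon$ for $\re u\leq0$;
\item[(c)] $|\av{Q'(u)1}-1|\leq\epsilon+K|u|^{\epsilon_0}$ for $\re u\leq b$.
\end{enumerate}
Then, for $|u|\leq b$, Lemma \ref{lem:schur} applies to $Q(u)$, and
$|D'(u)-1|\leq c_*/8$. Moreover:
\begin{enumerate}
\item If $|D(0)|\leq b/8$, then $D$ has a zero $u_0$ with
$|u_0|\leq2|D(0)|$. Writing $A=\ell(\xi)\av{Uv}/D'$, we have
\[
\big|\Xi_n-A(u_0)e^{-nu_0}\big|\leq Cb^{-1}e^{-nb}.
\]
\item If $|D(0)|>b/8$ and $\re(-D(0))\geq c_*|D(0)|$, then
$|\Xi_n|\leq Cb^{-1}e^{-c_*nb/32}$.
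\end{enumerate}
\end{thm}

\begin{proof}
We choose a small $\rho>0$, and then a small $\epsilon\leq\rho/2$. On the
convex set $\Omega=\{|u|\leq\rho,\ \re u\leq b\}$, (a) and (b) give
$\|\Delta(u)\|\leq\epsilon+K\rho$. By (c) and Lemma \ref{lem:schur},
$|D'-1|\leq c_*/8$ on $\Omega$. Hence
\begin{equation}\label{eq:bilip}
|D(u)-D(\tilde u)-(u-\tilde u)|\leq\frac{c_*}8|u-\tilde u|
\qquad(u,\tilde u\in\Omega).
\end{equation}

Suppose now that $\re u\leq b$, $|\im u|\leq\pi$ and $|u|\geq\rho$. Put
$u_-=\min(\re u,0)+i\im u$. Then $e^{u_-}$ lies in a compact subset of
$\{|z|\leq1,\ z\neq1\}$ depending only on $\rho$, and
$\|Q(u)-R(e^{u_-})\|\leq(K+1)\epsilon$. For $\epsilon$ small, $I-Q(u)$ is
therefore invertible with bounded inverse, also in the limit $z=0$.

Consequently $\Xi$ is meromorphic for $|z|\leq e^b$. It is bounded outside
$\exp\Omega$. On $\exp\Omega$, \eqref{eq:inverse} gives $|\Xi|\leq C+C/|D|$.

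\emph{First case.} By \eqref{eq:bilip}, $u\mapsto u-D(u)$ is a contraction
of the disk $|u|\leq2|D(0)|$, which is contained in $\Omega$. Its fixed
point $u_0$ is a simple zero of $D$, and $|D(u)|\geq|u-u_0|/2$ on $\Omega$.
So there is no other zero, and $|D|\geq b/4$ where $\re u=b$. By
\eqref{eq:inverse}, the residue of $\Xi e^{-nu}$ at $u_0$ is
$-A(u_0)e^{-nu_0}$. We conclude by moving the contour in Cauchy's formula to
the circle $|z|=e^b$.

\emph{Second case.} Put $b'=c_*b/32\leq c_*|D(0)|/4$, and let $u\in\Omega$
satisfy $\re u\leq b'$. If $|u|\geq4|D(0)|$, then $|D(u)|\geq|D(0)|$ by
\eqref{eq:bilip}. Otherwise,
\[
\re D(u)\leq-c_*|D(0)|+b'+\frac{c_*}2|D(0)|\leq-\frac{c_*}4|D(0)|.
\]
In both cases $|D(u)|\geq b'$. Thus $\Xi$ is holomorphic and bounded by
$C/b$ for $|z|\leq e^{b'}$, and Cauchy's inequality gives the result.
\end{proof}

\section{Estimates in the uniform case}\label{sec:uniform}

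\subsection{Some norm estimates}

Let $f$ be of order $r\neq1$. Fix $\eta\in(0,\min(1,r))$ so small that
\[
q':=q(1-\eta/r)\quad\text{satisfies}\quad q'-1>1-1/q .
\]
Fix $\epsilon_0\in(0,1)$ with $1+2\epsilon_0<q'$. Put $\kappa=q-1$ if $q<2$,
and choose $\kappa\in(1-1/q,1)$ otherwise. In all cases
\[
1-1/q<\kappa<1,\qquad \min(q-1,1/2)\leq\kappa\leq q-1 .
\]

Let $\|w\|_J$ be the sum of $\sup_J|w|$ and of the Lipschitz constant of
$w|_J$ for the distance $\theta^{\eta s(x,y)}$. This norm is
submultiplicative. Lowering the H\"older exponent in this way, to deal with
large H\"older constants, is a device from \cite{G10}. Put
\[
\|w\|=\sup_J\|w\|_J,\qquad \|w\|_*=\sum_Jm(J)\|w\|_J,\qquad
\av w=\int_Yw\dd m ,
\]
and let $\cL=\{w:\|w\|<\infty\}$. We use two results of \cite{G04}, applied
to the basis $Y$. By its Lemma 3.2, summed over $J$,
\begin{equation}\label{eq:R}
\|R(wv)\|\leq C\|w\|_*\|v\| .
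\end{equation}
By its Lemma 4.3, the operators $R(z)v=R(z^\phi v)$ satisfy the spectral
assumptions of Section \ref{sec:abstract}, the vector $1$ being the constant
function. They are continuous in $z$ by \eqref{eq:R}. Note also that
$\av{Rw}=\av w$.

We write $\omega(x)=\min(x,x^\eta)$ and
\[
\cF(t)=\av{\omega(|t|\Psi)},\qquad \cE(t)=\av{\phi\,\omega(|t|\Psi)},\qquad
\beta=r(1-1/q).
\]

\begin{lem}\label{lem:norms}
Let $0<|t|\leq1/2$.
\begin{enumerate}
\item For $0\leq i,j\leq\phi(J)$, and $H=F_i-F_j$, we have
$\|e^{\mathrm{i}tH}-1\|_J\leq C\omega(|t|\Psi)$.
\item We have $\av{\Psi^\eta1_{\phi>x}}\leq Cx^{-q'}$ and
$\av{\phi\Psi^\eta1_{\phi>x}}\leq Cx^{1-q'}$. Moreover
$\av{\phi^{1+2\epsilon_0}\Psi^\eta}<\infty$ and
$\av{\phi\min(1,|t|\phi)}\leq C|t|^\kappa$.
\item We have $\cF(t)\leq C|t|^{\min(r,1)}$ and
$\cE(t)\leq C|t|^{\min(\beta,1)}$, the last bound being multiplied by
$\log(1/|t|)$ if $\beta=1$. Also $\cF(t)\leq\cE(t)\leq C|t|^\eta$.
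\end{enumerate}
\end{lem}

\begin{proof}
The first item follows from $|e^{ix}-e^{iy}|\leq2\omega(|x-y|)$ and
$\omega(x\theta^s)\leq\omega(x)\theta^{\eta s}$.

The decreasing rearrangements of $\phi$ and $\Psi$ are at most $Cy^{-1/q}$
and $Cy^{-1/r}$ on $(0,1]$. Hence $\int_E\Psi^\eta\dd m\leq Cm(E)^{1-\eta/r}$
for every $E\subset Y$. This gives the first bound in item 2, and the next
two follow by integration by parts. The last quantity in item 2 is
$O(|t|^{q-1})$ if $q<2$, and $O(|t|\log(1/|t|))$ otherwise.

Finally, the rearrangement inequality gives
\[
\cE(t)\leq C\int_0^{|t|^r}|t|^\eta y^{-1/q-\eta/r}\dd y
+C\int_{|t|^r}^1|t|\,y^{-1/q-1/r}\dd y ,
\]
and $1/q+\eta/r<1$ because $q'>1$. The same bound without $y^{-1/q}$ holds
for $\cF$. Computing the integrals proves item 3.
\end{proof}

\subsection{The perturbed operator}

For small $t$, let $\Lambda(t)=-D$, where $D$ is the number attached to
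$Q=R(e^{itF}\,\cdot)$ in Section \ref{sec:abstract}. The next lemma plays
the role of the eigenvalue expansions of \cite{AD,G04,G10}.

\begin{lem}\label{lem:Lambda}
We have $\Lambda(t)=-\chi(t)+O(\cF(t)^2)$. If $r>1$ and $f$ is centered, then
\[
\Lambda(t)=-\chi(t)+\cC(f)t^2+o(t^2),
\]
and the error is $O(|t|^3)$ if $r>2$.
\end{lem}

\begin{proof}
Here $\Delta=R(w\,\cdot)$ with $w=e^{itF}-1$, and $\|w\|_*\leq C\cF(t)$. By
Lemma \ref{lem:schur},
\[
-\Lambda=\chi+\av{w(I-N)^{-1}Rw}+O(\cF^3).
\]
This proves the first claim. The function $e^{ix}-1-ix$ has derivative at
most $\min(2,|x|)$ in modulus, whence
$\|w-itF\|_*\leq C\av{\min(|t|\Psi,t^2\Psi^2)}$. This is $o(t)$ if $r>1$,
and $O(t^2)$ if $r>2$. Since $\|F\|_*<\infty$ and
$(I-N)^{-1}RF=(I-R)^{-1}RF$, the second claim follows.
\end{proof}

\subsection{Classical facts on characteristic functions}\label{sec:classical}

Under the assumptions of Theorem \ref{thm:stable},
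\begin{equation}\label{eq:doa}
-\chi(t)\sim\psi(t)L(1/|t|)\qquad(t\to0).
\end{equation}
This is a statement about the distribution of $F$ only (see
\cite[Section 2.6]{IL} and \cite{AD}), and it holds for any finite measure
on $\mathbb R$ with such tails. Note that $\re\psi\geq c|\psi|$.

If $F$ is integrable and centered, an integration by parts gives
\begin{equation}\label{eq:parts}
\chi(t)=it\int_0^\infty\Big[(e^{itx}-1)\,m(F>x)-(e^{-itx}-1)\,m(F<-x)\Big]\dd x .
\end{equation}
For $1<p<2$, we have
\begin{equation}\label{eq:gamma}
it\int_0^\infty(e^{itx}-1)x^{-p}\dd x=-\Gamma(1-p)(-it)^p .
\end{equation}
Assume that the tails of $F$ are $c_ix^{-p}+O(x^{-p-\zeta})$. Subtracting
\eqref{eq:gamma} from \eqref{eq:parts}, and using
$|e^{itx}-1|\leq\min(2,|t|x)$, we get
\begin{equation}\label{eq:second}
\chi(t)+\psi(t)=\begin{cases}
O(|t|^{p+\zeta})&\text{if }\zeta<2-p,\\
O(t^2\log(1/|t|))&\text{if }\zeta=2-p,\\
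-V_0t^2/2+o(t^2)&\text{if }\zeta>2-p,
\end{cases}
\end{equation}
where $V_0=2\int_0^\infty x\big(m(|F|>x)-(c_1+c_2)x^{-p}\big)\dd x$.

We also need two inequalities of Esseen \cite[Chapter V, Theorem 1 and
Chapter III, Lemma 3]{P}. Let $H_1$ be a distribution function, and let $H$
be a real function of bounded variation with $H(-\infty)=0$. Write
$\widehat H(t)=\int e^{itx}\dd H(x)$ and
$\operatorname{osc}H=\sup_{|x-y|\leq1}|H(x)-H(y)|$. For $t_0>0$, there is a
constant $C$ depending only on $t_0$ such that
\begin{gather}
\|H_1-H\|_\infty\leq C\int_0^{t_0}|\widehat H_1-\widehat H|\frac{\dd t}t
+C\operatorname{osc}H,\label{eq:smooth}\\
\operatorname{osc}H_1\leq C\int_0^{t_0}|\widehat H_1|\dd t .\label{eq:conc}
\end{gather}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Truncation of the tower}

By \cite[Section 4.1]{G04}, we may replace $X$ by the tower
$\{(y,j):y\in Y,\ 0\leq j<\phi(y)\}$ without changing the law of the
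Birkhoff sums. Let $\nu$ be $m$ or $v_0\,m|_Y$, as in Theorem
\ref{thm:edge}.

Let $M\geq1$ be a constant, fixed in the next proof, and let
$k=\lfloor n/M\rfloor$. Put $\bar\phi=\min(\phi,k)$ and
$\bar F=F_{\bar\phi}$. The union $Z$ of the first $k$ floors has measure
\[
m_k=\av{\bar\phi}=1-O(n^{1-q}).
\]
The first return map $T_Z$ is the tower map over $T_Y$ with height
$\bar\phi$, and it preserves $m|_Z$.

Let $\mu_n$ be the law of $\sum_{i<n}f\circ T_Z^i$ under $\nu$ conditioned
on $Z$. This sum equals $S_nf$ unless the orbit starts outside $Z$ or
reaches floor $k$ before time $n$. These events have measure at most
$1-m_k+n\,m(\phi>k)$, and $\nu\leq Cm$. Therefore
\begin{equation}\label{eq:trunc}
\sup_x\big|\nu(S_nf\leq x)-\mu_n((-\infty,x])\big|\leq Cn^{1-q}.
\end{equation}

\subsection{The characteristic function}

Define
\begin{gather*}
a_1(t)=\Big\langle\sum_{j<\phi}(e^{itF_j}-1)\Big\rangle,\qquad
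a_2(t)=\iota\Big\langle\sum_{j<\phi}(e^{it(F-F_j)}-1)\Big\rangle,\\
a_3(t)=\av{\phi\,(e^{itF}-1)} .
\end{gather*}
All three are $O(\cE(t))$. Put
\begin{gather*}
\Theta_n=e^{-n\Lambda}\big(1+a_1+a_2-a_3+n\Lambda a_3\big),\\
\cT_n=n^{1-q'}|t|^\eta,\qquad
\cR_n=\cE^2+\cF+|\Lambda|^\kappa+\cT_n+n^{-\kappa}|t|^{\eta\kappa}.
\end{gather*}

\begin{prop}\label{prop:char}
Assume that $\re\Lambda(t)\geq2c_*|\Lambda(t)|$ for small $t$, with
$0<c_*\leq1/2$. Then there are $M,t_0,C>0$ such that, for $n$ large and
$|t|\leq t_0$,
\[
|\widehat\mu_n(t)-\Theta_n(t)|\leq Ce^{-c_*n|\Lambda(t)|/2}\,\cR_n(t)+Cn^{-2}.
\]
\end{prop}

\begin{proof}
Take $M=96/(c_*\epsilon_0)$ and $b=\epsilon_0(\log k)/k$. Since
$nb\geq M\epsilon_0\log k$, we have
\begin{equation}\label{eq:small}
b^{-1}e^{-c_*nb/32}=O(n^{-2}).
\end{equation}

\emph{Step 1: the renewal equation.} Define
\[
Q(u)w=R\big(e^{u\bar\phi+it\bar F}w\big),\qquad
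\ell(u)w=\Big\langle w\sum_{j<\bar\phi}e^{uj+itF_j}\Big\rangle .
\]
If $\nu=m$, put
$v(u)=R\big(\sum_{j<\bar\phi}e^{u(\bar\phi-j)+it(\bar F-F_j)}\big)$.
Otherwise, put $v(u)=v_0$.

Under $T_Z$, a point $(y,j)$ returns to the basis after
$\bar\phi(y)-j\leq k\leq n$ steps, and the sum of $f$ over these steps is
$(\bar F-F_j)(y)$. The orbit then makes some number $l\geq0$ of complete
excursions. At time $n$ it is at a point $(y',j')$, and the last piece
contributes $F_{j'}(y')$. When $\nu=m$, the three parts correspond to the
three factors of $\ell Q^lv$. When $\nu=v_0\,m|_Y$, the orbit starts in the
basis and the first part is omitted. Summing over $l$ gives
\begin{equation}\label{eq:renewal}
\Xi_n=m_k^\iota\,\widehat\mu_n(t).
\end{equation}

\emph{Step 2: the hypotheses of Theorem \ref{thm:pole}.} The function
$(\log x)/x$ decreases on $[3,\infty)$, so
$e^{b\bar\phi}\leq C\phi^{\epsilon_0}$. Hence, for $\re u\leq b$ and
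$0\leq j\leq\bar\phi$,
\[
|e^{uj}|\leq C\phi^{\epsilon_0},\qquad
|e^{uj}-1|\leq C\phi^{\epsilon_0}\min(1,|u|\phi)
\leq C\phi^{2\epsilon_0}|u|^{\epsilon_0}.
\]
By \eqref{eq:R} and Lemma \ref{lem:norms}, the norms in (a) are at most
$C\av{\phi^{1+\epsilon_0}\Psi^\eta}$. The quantity in (b) is at most
$C\cF(t)+Cm(\phi>k)$. The quantity in (c) is
\[
|\av{\bar\phi e^{u\bar\phi+it\bar F}}-1|\leq C|u|^{\epsilon_0}+C\cE(t)+1-m_k .
\]
Thus Theorem \ref{thm:pole} applies, with a fixed $K$, when $t_0$ is small
and $n$ is large.

Since $D$ is a Lipschitz function of the operator, and $\bar F=F$ on
$\{\phi\leq k\}$,
\begin{equation}\label{eq:D0}
|D(0)+\Lambda(t)|\leq C\|e^{it\bar F}-e^{itF}\|_*
\leq C|t|^\eta\av{\Psi^\eta1_{\phi>k}}\leq C\cT_n/n .
\end{equation}
In particular, this is $o(b)$ uniformly in $t$. Write
$\lambda=n|\Lambda(t)|$.

\emph{Step 3: the case $|D(0)|>b/8$.} For $n$ large, \eqref{eq:D0} gives
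$\re(-D(0))\geq c_*|D(0)|$ and $\lambda\geq nb/16$. By the second case of
Theorem \ref{thm:pole} and \eqref{eq:small}, $\widehat\mu_n(t)=O(n^{-2})$.
Moreover $|\Theta_n|\leq Ce^{-c_*\lambda}=O(n^{-2})$. This proves the
proposition in this case.

\emph{Step 4: the case $|D(0)|\leq b/8$; the residue.} Now
$\Xi_n=A(u_0)e^{-nu_0}+O(n^{-2})$, and
$|u_0|\leq2|\Lambda|+C\cT_n/n$. Let $|u|\leq|u_0|$. Then
\begin{gather*}
|u|^\kappa\leq C\cR_n,\qquad \|\Delta(u)\|\leq K|u|+C\cF\leq C\cR_n,\\
|e^{uj}-1|\leq Ce^{2\lambda/M}\min(1,|u|\phi)\quad(0\leq j\leq\bar\phi).
\end{gather*}
Write $E=e^{2\lambda/M}\cR_n$. We claim that
\begin{equation}\label{eq:three}
\begin{gathered}
\ell(\xi)=m_k(1+a_1+O(E)),\qquad \av{Uv}=m_k^\iota(1+a_2+O(E)),\\
D'=m_k(1+a_3+O(E)).
\end{gathered}
\end{equation}
Consider the first quantity. By Lemma \ref{lem:schur}, it equals
$\av{\sum_{j<\bar\phi}e^{uj+itF_j}}+O(\cR_n)$. Replacing $u$ by $0$ costs
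$Ce^{2\lambda/M}\av{\phi\min(1,|u|\phi)}=O(E)$, and leaves
\[
m_k+\Big\langle\sum_{j<\bar\phi}(e^{itF_j}-1)\Big\rangle .
\]
Removing the truncation in the bracket costs
$C|t|^\eta\av{\phi\Psi^\eta1_{\phi>k}}=O(\cT_n)$. Finally,
$(1-m_k)|a_1|\leq Cn^{1-q}|t|^\eta\leq C\cT_n$.

The same three operations, applied to $\av{v(u)}$ and to
$\av{Q'(u)1}=\av{\bar\phi e^{u\bar\phi+it\bar F}}$, prove the other two
formulas. When $\iota=0$, we simply have $\av{v(u)}=1$.

The three quantities in \eqref{eq:three} are bounded, $D'$ is bounded away
from $0$, and $|a_i|^2\leq C\cR_n$. Consequently
\begin{equation}\label{eq:amp}
m_k^{-\iota}A(u_0)=1+a_1+a_2-a_3+O(E).
\end{equation}

\emph{Step 5: the position of the pole.} We have $u_0=-D(0)/\overline{D'}$,
where $\overline{D'}$ is the average of $D'$ over the segment $[0,u_0]$.
Since $|1/\overline{D'}-1|\leq c_*/4$, \eqref{eq:D0} gives
\[
\re(nu_0)\geq c_*\lambda-C .
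\]
By \eqref{eq:three}, $1/\overline{D'}=m_k^{-1}(1-a_3+O(E))$. Moreover
\[
\lambda(1-m_k)\leq C\lambda n^{-\kappa}=C\lambda^{1-\kappa}|\Lambda|^\kappa
\leq C(1+\lambda)\cR_n .
\]
Using \eqref{eq:D0} again, we obtain
\[
nu_0=n\Lambda-n\Lambda a_3+O((1+\lambda)E).
\]
Apply Taylor's formula to the exponential along the segment from $n\Lambda$
to $nu_0$, on which the real part is at least $c_*\lambda-C$. As $\cR_n$ is
bounded and $|a_3|^2\leq C\cR_n$, this gives
\[
e^{-nu_0}=e^{-n\Lambda}(1+n\Lambda a_3)
+O\big((1+\lambda)^2e^{4\lambda/M}e^{-c_*\lambda}\cR_n\big).
\]
Multiply by the bounded quantity \eqref{eq:amp}, and use
\eqref{eq:renewal}. The cross term $(a_1+a_2-a_3)n\Lambda a_3$ is
$O(\lambda\cR_n)$. Since $4/M\leq c_*/4$, the proposition follows.
\end{proof}

\subsection{The distribution function}

Assume in addition that $|\Lambda(t)|\asymp|t|^pL(1/|t|)$, with $p>0$ and
$L$ slowly varying, and let $B_n^p\sim nL(B_n)$. Decrease $t_0$ if needed.
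Potter's bounds give, for $0<\tau\leq t_0B_n$,
\[
C^{-1}\min(\tau^{p/2},\tau^{2p})\leq n|\Lambda(\tau/B_n)|
\leq C\max(\tau^{p/2},\tau^{2p}).
\]
Write $I_n(w)=\int_0^{t_0}w(t)e^{-cn|\Lambda(t)|}\dd t/t$, where $c>0$ is a
small constant. The change of variables $\tau=tB_n$ shows that, for $y>0$,
\begin{equation}\label{eq:In}
\begin{gathered}
I_n(t^y)\leq CB_n^{-y},\qquad I_n(t^y\log(1/t))\leq CB_n^{-y}\log B_n,\\
I_n(|\Lambda|^\kappa)\leq Cn^{-\kappa}.
\end{gathered}
\end{equation}

\begin{cor}\label{cor:dist}
For every real function $H$ of bounded variation with $H(-\infty)=0$,
\begin{multline*}
\sup_x|\nu(S_nf\leq x)-H(x)|\leq
C\Big(n^{-\kappa}+n^{1-q'}B_n^{-\eta}+I_n(\cE^2+\cF)\\
+\int_0^{t_0}|\Theta_n-\widehat H|\frac{\dd t}t+\operatorname{osc}H\Big).
\end{multline*}
\end{cor}

\begin{proof}
By \eqref{eq:trunc} and \eqref{eq:smooth}, it suffices to bound
$\int_0^{t_0}|\widehat\mu_n-\Theta_n|\dd t/t$ by the first three terms. On
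$[n^{-3/\eta},t_0]$, this follows from Proposition \ref{prop:char} and
\eqref{eq:In}, because $n^{-2}\log n=O(n^{-\kappa})$.

For smaller $t$, note that $|f|\leq2\Psi$ along each column of the tower.
Hence
\[
|\widehat\mu_n(t)-1|\leq Cn|t|^\eta\int_Z|f|^\eta\dd m\leq Cn|t|^\eta .
\]
The same bound holds for $|\Theta_n-1|$, as $\Lambda$ and the $a_i$ are
$O(|t|^\eta)$. So this range contributes $O(n^{-2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

We have
$\chi(t)=-\av{F^2}t^2/2+O(\av{\min(t^2F^2,|tF|^3)})$. By Lemma
\ref{lem:Lambda},
\[
\Lambda(t)=\sigma^2t^2/2+O(|t|^{\min(r,3)}),
\]
with an extra factor $\log(1/|t|)$ if $r=3$. We apply Corollary
\ref{cor:dist} with $B_n=\sqrt n$, taking for $H$ the distribution function
of $\cN(0,n\sigma^2)$. Then $\operatorname{osc}H=O(n^{-1/2})$, and
\[
|\Theta_n-\widehat H|\leq C\big(\cE+n|\Lambda-\sigma^2t^2/2|\big)e^{-cn|\Lambda|}.
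\]
By \eqref{eq:In}, the second term contributes $O(n^{1-r/2}+n^{-1/2})$, with
a factor $\log n$ if $r=3$.

It remains to bound $n^{-\kappa}$, $n^{1-q'-\eta/2}$ and $I_n(\cE)$. The
first is at most $n^{1-q}+n^{-1/2}$. The third is
$O(n^{-\beta/2}+n^{-1/2})$ if $\beta\ne1$. Now
\[
n^{1-q'-\eta/2}=(n^{1-q})^{1-\eta/r}(n^{1-r/2})^{\eta/r},\qquad
n^{-\beta/2}=(n^{1-q})^{1/q}(n^{1-r/2})^{1-1/q},
\]
so both are at most $n^{1-q}+n^{1-r/2}$.

If $\beta=1$, then $I_n(\cE)=O(n^{-1/2}\log n)$, which is allowed when
$r=3$. When $r\neq3$, the last identity shows that $1/2$ is a weighted mean
of $q-1$ and of $r/2-1\neq1/2$. One of these two exponents is then smaller
than $1/2$, and the corresponding term absorbs the logarithm. \qed

\subsection{Proof of Theorem \ref{thm:stable}}

Take $r<p$ close to $p$, with $r>1$ if $p>1$. In items 2 and 3, take $r=p$.
By \eqref{eq:doa} and Lemma \ref{lem:norms}, $\cF^2=o(|\chi|)$; when $p=2$,
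this uses $L\to\infty$. Hence $\Lambda(t)\sim\psi(t)L(1/|t|)$ by Lemma
\ref{lem:Lambda}, and Corollary \ref{cor:dist} applies.

Let $H$ be the distribution function of $W_n$. Then
$\operatorname{osc}H\leq C/B_n$ by \eqref{eq:conc}, and
\[
|\Theta_n-e^{n\chi}|\leq C(\cE+n\cF^2)e^{-cn|\Lambda|}.
\]
By Lemma \ref{lem:norms} and \eqref{eq:In},
\[
d_K(S_nf,W_n)\leq C\big(n^{-\kappa}+n^{1-q'}+B_n^{-\beta}+B_n^{-1}\log B_n
+nB_n^{-2\min(r,1)}\big).
\]
The first two terms are $o(n^{-1+1/q})$. Since $B_n=n^{1/p+o(1)}$, the third
is $O(n^{-1+1/q+\epsilon})$ for $r$ close to $p$. It is $O(n^{-1+1/q})$ when
$r=p$ and $L=1$. If $p>1$, the last two terms are $O(nB_n^{-2})$. If $p<1$,
they are $o(n^{-1+1/q})$ for $r$ close or equal to $p$. This proves items 1
and 2.

For item 3, we use $|e^{n\chi}-e^{-n\psi}|\leq n|\chi+\psi|e^{-cn|t|^p}$.
By \eqref{eq:second} and \eqref{eq:smooth}, $d_K(W_n/n^{1/p},\cS)$ is
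$O(n^{-\zeta/p}+n^{1-2/p})$, with a factor $\log n$ if $\zeta=2-p$. \qed

\subsection{Proof of Theorem \ref{thm:edge}}

Here $q=r=p$ and $B_n=n^{1/p}$. Since $|F-a\phi|\leq C\phi^{1-\zeta}$, the
function $aF$ is bounded below, and
$m(|F|>x)=c_0|a|^px^{-p}+O(x^{-p-\zeta})$.

\emph{Step 1: expansion of $\Lambda$.} We claim that
\begin{equation}\label{eq:Lexp}
\Lambda(t)=\psi(t)+V(f)t^2/2+o(|t|^{p+p\delta}).
\end{equation}
If $p\geq3/2$, then $p\delta=2-p<\zeta$, and this is the last case of
\eqref{eq:second} combined with Lemma \ref{lem:Lambda}. If $p<3/2$, then
$p+p\delta<\min(2,p+\zeta)$, and the same two results give
$\Lambda-\psi=o(|t|^{p+p\delta})$.

\emph{Step 2: expansion of the $a_i$.} Put
$\varrho(t)=c_0\Gamma(1-p)(-iat)^{p-1}$. We claim that
\begin{equation}\label{eq:aexp}
\begin{gathered}
a_1=\varrho+o(|t|^{p-1}),\qquad a_2=\iota\varrho+o(|t|^{p-1}),\\
a_3=p\varrho+o(|t|^{p-1}).
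\end{gathered}
\end{equation}
Choose $y$ with $p-1<y<\min(1,(p-1)/(1-\zeta))$. Replacing $F_j$ by $aj$ and
$F$ by $a\phi$ in the definition of the $a_i$ costs at most
\[
C\av{\phi\min(1,|t|\phi^{1-\zeta})}\leq C|t|^y\av{\phi^{1+y(1-\zeta)}}
=o(|t|^{p-1}).
\]
After this replacement, $a_1$, $a_2$ (for $\iota=1$) and $a_3$ have the form
$\sum_{j\geq1}w_j(e^{itaj}-1)$, where $w_j$ is respectively $m(\phi>j)$,
$m(\phi\geq j)$ and $j\,m(\phi=j)$. The tail $\sum_{j>x}w_j$ is equivalent
to $c_0x^{1-p}/(p-1)$ in the first two cases, and to $p$ times this in the
third. Now \eqref{eq:aexp} follows from \eqref{eq:doa} with index $p-1$,
since $-\Gamma(2-p)/(p-1)=\Gamma(1-p)$.

\emph{Step 3: the Fourier transform of the correction.} The density $g$ is
smooth and centered, with $g^{(j)}(x)=O((1+|x|)^{-1-p-j})$ (see
\cite[Chapter 2]{Zo}). Hence $g'$ and
\[
H_\iota(x)=\frac1{pa}\Big(x^2g(x)+\iota\int_{-\infty}^xyg(y)\dd y\Big)
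\]
are Lipschitz, have bounded variation, and vanish at $\pm\infty$.

We have $\tau\psi'=p\psi$, $\tau\varrho'=(p-1)\varrho$ and
$\psi=-ia\tau\varrho$. The Fourier transform of $xg(x)$ is therefore
$-i(e^{-\psi})'=pa\varrho e^{-\psi}$. The function $(x^2g)'$ is the
derivative at $y=1$ of the dilates $y\cdot(yx)g(yx)$, so its Fourier
transform is
\[
-\tau(pa\varrho e^{-\psi})'=pa\varrho e^{-\psi}(1-p+p\psi).
\]
Thus
\begin{equation}\label{eq:fourier}
\widehat H_\iota(\tau)=\varrho(\tau)\big(1+\iota-p+p\psi(\tau)\big)e^{-\psi(\tau)} .
\end{equation}
Let $G_n$ be the sum of the first three terms on the right of
\eqref{eq:edge}. Then
\[
\widehat G_n(\tau)=e^{-\psi(\tau)}\Big(1-\frac{V(f)\tau^2}{2\,n^{2/p-1}}
+\frac{\varrho(\tau)(1+\iota-p+p\psi(\tau))}{n^{1-1/p}}\Big).
\]

\emph{Step 4: conclusion.} We apply Corollary \ref{cor:dist} to
$H(x)=G_n(x/n^{1/p})$. Here $\beta=p-1<1$, so
\[
I_n(\cE^2+\cF)+\operatorname{osc}H=O(n^{-2(1-1/p)}+n^{-1/p})=o(n^{-\delta}).
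\]
The terms $n^{-\kappa}$ and $n^{1-q'}$ are $o(n^{-\delta})$ as well, since
$\kappa$ and $q'-1$ exceed $1-1/p$. It remains to show that
\[
\int_0^{t_0n^{1/p}}n^\delta\big|\Theta_n(\tau/n^{1/p})-\widehat G_n(\tau)\big|
\frac{\dd\tau}\tau\to0 .
\]
By \eqref{eq:Lexp} and \eqref{eq:aexp}, the integrand tends to $0$ for each
$\tau$. For $t=\tau/n^{1/p}\leq t_0$, the same formulas give
\begin{gather*}
|n\Lambda(t)-\psi(\tau)|\leq Cn^{-\delta}\tau^{p+p\delta},\qquad
|a_i(t)|\leq Cn^{-\delta}\tau^{p-1},\\
c\tau^p\leq\re n\Lambda(t)\leq n|\Lambda(t)|\leq C\tau^p .
\end{gather*}
Hence $n^\delta|\Theta_n(t)-\widehat G_n(\tau)|\leq
C(\tau^{p-1}+\tau^3)e^{-c\tau^p}$. This is integrable for $\dd\tau/\tau$,
and dominated convergence completes the proof. \qed

\end{document}
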